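\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\epsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[2-stage Euclidean fields]{Real quadratic fields of class number one are 2-stage Euclidean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that every real quadratic field of class number one is 2-stage Euclidean for the norm. Cooke and Weinberger derived this from the generalized Riemann hypothesis. We prove it without that hypothesis, by carrying OpenAI's recent work on primitive roots from arithmetic progressions to ray classes of quadratic fields. We also show that five elementary matrices suffice to write any matrix of $\mathrm{SL}_2$ over the integers of any real quadratic field.
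\end{abstract}

\maketitle

\section{Introduction}

Since the 1950's it has been known that only sixteen real quadratic fields are Euclidean for the norm (see the survey \cite{Le}). In the 1970's Cooke \cite{Co} observed that the Euclidean algorithm still works if several divisions are allowed before the norm has to decrease.

\begin{definition}
Let $K$ be a number field with ring of integers $\ord$ and norm $\Nm$. A 2-stage division chain for $a,b\in\ord$, $b\neq0$, is a pair of equations
\[a=q_1b+r_1,\qquad b=q_2r_1+r_2\qquad(q_1,q_2,r_1,r_2\in\ord).\]
The field $K$ is 2-stage Euclidean if every such pair $a,b$ has a chain in which $|\Nm r_1|<|\Nm b|$ or $|\Nm r_2|<|\Nm b|$.
\end{definition}

A 2-stage Euclidean field has class number one \cite{Co}. For real quadratic fields the converse is conjectured (see \cite{GM}), and the main evidence is the following result.

\begin{theorem}[Cooke, Weinberger \cite{CW}]\label{Th:CW}
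Under the generalized Riemann hypothesis (GRH), every real quadratic field of class number one is 2-stage Euclidean.
\end{theorem}

Guitart and Masdeu \cite{GM} verified the conjecture for discriminants below $8000$. They embed $K$ in $\R^2$, put $\Nm(y_1,y_2)=y_1y_2$, and cover a fundamental domain for $\ord$ by finitely many of the open regions
\begin{equation}\label{Eq:regions}
\{y\in\R^2\::\:|\Nm(q_2(y-q_1)-1)|<1\},\qquad q_1,q_2\in\ord,\ q_2\neq0.
\end{equation}

Short division chains also give short factorizations in $\mathrm{SL}_2(\ord)$. If $\ord^*$ is infinite, nine elementary matrices suffice by a theorem of Morgan, Rapinchuk and Sury \cite{MRS}. For fields with a real place Jordan and Zaytman \cite{JZ} obtained eight, and five under GRH. Vsemirnov \cite{Vs} reached five for the rings $\Z[1/p]$.

Recently OpenAI \cite{OA1} proved the infinitude assertion in Artin's primitive root conjecture, together with a zero-free half-plane for Hecke $L$-functions. Grobner \cite{Gr} has since shown that totally real abelian fields of class number one are Euclidean for some function. This does not say how many divisions are needed to decrease the norm. Our main result answers that question for real quadratic fields.

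\begin{theorem}\label{Th:main}
Let $K$ be any real quadratic field and let $a,b\in\ord$ satisfy $a\ord+b\ord=\ord$ and $b\neq0$. Then $a,b$ have a 2-stage division chain in which $r_2$ is a unit.
\end{theorem}

\begin{theorem}\label{Th:cons}
Let $K$ be a real quadratic field.
\begin{enumerate}
\item[(i)] If $K$ has class number one, then $K$ is 2-stage Euclidean, and every element of $K$ is a continued fraction with at most three partial quotients in $\ord$.
\item[(ii)] Whatever the class number, every matrix in $\mathrm{SL}_2(\ord)$ is a product of at most five elementary matrices.
\item[(iii)] If $K$ has class number one, then finitely many regions \eqref{Eq:regions} cover $\R^2/\ord$.
\end{enumerate}
\end{theorem}

The proof depends on two results of the preprint \cite{OA1}, stated below as Theorems~\ref{Th:zerofree} and~\ref{Th:marked}. We quote them and have not reproved them. A proof of the Riemann hypothesis for Dedekind zeta functions is claimed in the preprint \cite{ERH}. If correct, it would make Theorem~\ref{Th:CW} unconditional; we have not checked it and do not use it.

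The next section explains the role of primitive roots. In Section~\ref{Sec:count} we count primes $p$ for which $p-1$ has a prescribed shape, twisted by Hecke characters of quadratic fields. Section~\ref{Sec:ray} applies this to the order of the fundamental unit modulo primes in a ray class. Section~\ref{Sec:small} deals with the small prime factors of $p-1$ and completes the proof of Theorem~\ref{Th:main}. The covering statement is proved in the last section.

\section{Connection to primitive roots}\label{Sec:context}

From now on $K\subset\R$ is a real quadratic field with discriminant $D$ and fundamental unit $\eps>1$. We first deduce parts (i) and (ii) of Theorem~\ref{Th:cons} from Theorem~\ref{Th:main}.

In (i) we may divide $a$ and $b$ by their greatest common divisor. If $b$ is then a unit, we take $r_1=0$. Otherwise Theorem~\ref{Th:main} gives $|\Nm r_2|=1<|\Nm b|$ and $a/b=[q_1,q_2,r_1/r_2]$. In (ii) let $(a,b)$ be the first column of the matrix. If $b\neq0$, four row operations transform it as
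\[(a,b)\to(r_1,b)\to(r_1,r_2)\to(1,r_2)\to(1,0),\]
and the resulting matrix is elementary. If $b=0$, then $a$ is a unit and we use $(a,0)\to(a,1)\to(1,1)\to(1,0)$.

Theorem~\ref{Th:main} would be immediate if there were a prime element $r_1\equiv a\pmod b$ such that $\ord^*$ maps onto $(\ord/r_1\ord)^*$. This is a form of Artin's conjecture, and it is how GRH enters Theorem~\ref{Th:CW}. There are two obstacles to applying \cite{OA1}. First, its primes are controlled only in progressions of rational integers, while $r_1\equiv a\pmod b$ is in general a non-abelian condition over $\Q$. Second, this congruence can force small primes to divide $|\Nm r_1|-1$. We overcome the first by estimating shifted convolution sums, and the second by letting $r_1$ be composite.

Let $\chi$ be a primitive Hecke character of finite order of a real or imaginary quadratic field. We denote the Dirichlet coefficients of $L(s,\chi)$, $1/L(s,\chi)$ and $-L'(s,\chi)/L(s,\chi)$ by $\lambda_\chi$, $\mu_\chi$ and $\Lambda_\chi$. Then $|\lambda_\chi|,|\mu_\chi|\leq\tau$ and $|\Lambda_\chi|\leq2\Lambda$, where $\tau$ is the divisor function. We call $\chi$ \emph{cuspidal} if it is not of the form $\psi\circ\Nm$ with a Dirichlet character $\psi$. In that case, by theorems of Hecke and Maass, the $\lambda_\chi(m)$ are the normalized coefficients of a holomorphic cusp form of weight one or of a Maass cusp form.

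\begin{theorem}[OpenAI {\cite[Theorem 1.2]{OA1}}]\label{Th:zerofree}
Let $C$ be a cyclotomic field containing the twelfth roots of unity. The $L$-function of a finite-order Hecke character of $C$ has no zero with $\mathrm{Re}\,s>1-10^{-6}$.
\end{theorem}

We need two consequences. The second follows \cite[Section 3]{OA2}, with $\eps$ in place of a rational base.

\begin{lemma}\label{lem:zeros}
{\rm(i)} Let $\alpha$ be the M\"obius function $\mu$, or $\Lambda_\chi$ for a fixed cuspidal $\chi$, and fix $B>0$. For Dirichlet characters $\psi$ of modulus at most $Y^B$ and for $|t|\leq Y^B$,
\[\sum_{m\leq Y}\alpha(m)\psi(m)m^{it}\ll Y^{1-10^{-7}}.\]

{\rm(ii)} Let $q$ be a prime with $D<q\leq x$. The number of prime ideals $\p$ of $K$ of prime norm $p\in(x,2x)$ such that $q\mid p-1$ and $\eps$ is a $q$-th power modulo $\p$ is $O_K(x/q^2+x^{1-10^{-6}})$.
\end{lemma}

\begin{proof}
Suppose that $E$ is a number field and that $EC/C$ is abelian for some $C$ as in Theorem~\ref{Th:zerofree}. Then $\zeta_{EC}$ has no zero in the half-plane. As $EC/E$ is abelian, $\zeta_{EC}/\zeta_E$ is entire, so $\zeta_E$ has no zero there either. Every quadratic field lies in a cyclotomic field. Hence this applies to its abelian extensions, and the half-plane is free of zeros of $L(s,\psi)$ and $L(s,\chi\cdot\psi\circ\Nm)$. The latter function is entire because $\chi$ is cuspidal.

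The Borel--Carath\'eodory and three circles theorems now give the usual bounds: for $\mathrm{Re}\,s\geq1-\frac12 10^{-6}$ and $|\mathrm{Im}\,s|\leq Y^B+Y$, the reciprocal of the first function and the logarithmic derivative of the second are at most $Y^{o(1)}$ in modulus. Perron's formula yields (i).

The ideals in (ii) split completely in $E=K(\zeta_q,\eps^{1/q})$, to which the first paragraph also applies. Since $\eps$ is not a $q$-th power in $K$, this field has degree $n=2q(q-1)$. Its root discriminant is at most $q^2\sqrt D$. The smoothed explicit formula gives, with an absolute constant,
\[\sum_{x<\Nm\mathfrak P<2x}\log\Nm\mathfrak P\ll x+x^{1-10^{-6}}(\log|d_E|+n),\]
where $\mathfrak P$ runs over the prime ideals of $E$ (see \cite[Section 3]{OA2}). Each $\p$ contributes at least $\frac n2\log x$ to the left side, and (ii) follows.
\end{proof}

\section{Counting primes with Hecke characters}\label{Sec:count}

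The main tool of the paper is Theorem~\ref{Th:count} below. Its weights are adapted from \cite{OA1,OA2}, and we begin by describing them.

Let $x$ be large, $\LL=\log x$ and $W=\exp(\LL^{0.24})$. A positive integer is \emph{rough} if it has no prime factor $\leq W$, and $\sum^\flat$ denotes a sum over rough integers. Fix $J\geq1$ and $0.1<a_1<\dots<a_J<0.2$. Let $\PP_i$ be the set of primes in $[\exp(\LL^{a_i}),\exp(2\LL^{a_i})]$, and let $\PP$ be the union of these sets. For large $x$ they are disjoint and lie below $W$. Write $\omega_i(h)$ for the number of primes of $\PP_i$ dividing $h$, and $h_\PP$ for the largest divisor of $h$ composed of primes of $\PP$. Put
\[V_i=\sum_{q\in\PP_i}\frac1q=\log2+o(1),\qquad \WW(h)=\prod_{i=1}^J\frac{2^{1-\omega_i(h)}\omega_i(h)}{V_i}.\]
Then $0\leq\WW\ll_J1$. In this section and the next, $r$ runs over the integers composed of primes of $\PP$. For fixed $\delta>0$ we have
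\begin{equation}\label{Eq:mass}
1\leq\sum_r\frac{\WW(r)}r\ll1,\qquad\sum_{r>x^\delta}\frac1r\ll\exp(-\delta\LL^{0.8}).
\end{equation}
Indeed, the products of one prime from each $\PP_i$ contribute exactly $1$ to the first sum, and the Euler product of $\sum_r r^{-1+\LL^{-0.2}}$ is bounded.

The second result we take from \cite{OA1} is its Lemma 10.2, in the form recorded in \cite[Section 4]{OA2}.

\begin{theorem}[OpenAI]\label{Th:marked}
Fix $\delta,C,A>0$. Let $H_1,H_2\geq x^\delta$ and $H_1H_2\asymp x$. Let $F$ satisfy $|F(h)|\leq1$ and $F(qh)=F(h)$ for all $h\geq1$ and $q\in\PP$. Let $\alpha_m$ and $\beta_n$ be bounded by $\LL^C$ and supported on the rough integers of $[H_1,2H_1]$ and $[H_2,2H_2]$ respectively. Assume that for every fixed $B>0$
\[\sum_{m\in I}\alpha_m\psi(m)m^{it}\ll_B H_1\LL^{-B},\]
uniformly for intervals $I$, Dirichlet characters $\psi$ of modulus at most $\LL^B$, and $|t|\leq2H_1H_2\LL^B$. If $J$ is sufficiently large in terms of the fixed data, then
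\[\sum_{m,n}\alpha_m\beta_nF(mn-1)\WW(mn-1)\ll x\LL^{-A}.\]
Once the data and the constants in the assumption are fixed, the bound is uniform in $F$, $H_1$, $H_2$ and the coefficients.
\end{theorem}

Fix an even integer $M>0$ and an integer $u$ coprime to $M$, and put $c=\gcd(u-1,M)$. We take $F(h)=(\log Q)/\LL$ if $h/h_\PP=cQ$ with a prime $Q\in(x^{0.9},x]$, and $F(h)=0$ otherwise. For a fixed real smooth function $\Phi$ with compact support in $(1,2)$ put
\[w_\Phi(d)=\one_{d\equiv u\ (\mathrm{mod}\ M)}\,\Phi(d/x)\,F(d-1)\,\WW(d-1).\]
We fix one such function $\Psi\geq0$, not identically zero, and write $w=w_\Psi$. Thus $0\leq w\ll1$, and $w(d)>0$ implies
\begin{equation}\label{Eq:shape}
x<d<2x,\qquad d\equiv u\pmod M,\qquad d-1=crQ,\qquad Q>x^{0.9}\text{ prime}.
\end{equation}

\begin{theorem}\label{Th:count}
Let finitely many cuspidal characters $\chi$ be given, possibly of different quadratic fields. If $J$ is sufficiently large, then for all large $x$
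\[\sum_pw(p)\log p\gg\frac x\LL\qquad\text{and}\qquad\sum_p\lambda_\chi(p)w(p)\log p\ll\frac x{\LL^2}.\]
\end{theorem}

In the proof we put $\delta=1/200$ and $U=x^\delta$. A quantity is \emph{negligible} if it is $O(x\LL^{-A})$ for every $A$.

We detect rough numbers with the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}. For $R=W^s$ with $s\geq1$ it provides weights $|\varrho_k|\leq1$, supported on squarefree $k\leq R$ composed of primes $\leq W$, such that $\theta(m)=\sum_{k\mid m}\varrho_k$ satisfies $\theta\geq\one_{\rm rough}$ and
\begin{align}
\sum_{m\leq Y}\bigl(\theta(m)-\one_{\rm rough}(m)\bigr)&\ll Ye^{-s}+R,\label{Eq:sieve1}\\
\sum_k\varrho_kg(k)&=(1+O(e^{-s}))\prod_{p\leq W}(1-g(p)).\label{Eq:sieve2}
\end{align}
Here $g$ is any multiplicative function with $0\leq g(p)\leq\min\{\frac12,\frac1{p-1}\}$.

\begin{lemma}\label{lem:cancel}
Let $\alpha=\mu$, or $\alpha=\Lambda_\chi$ with $\chi$ cuspidal. For $Y\geq U$, characters $\psi$ of modulus at most $x^2$, and $|t|\leq x^2$,
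\[\sideset{}{^\flat}\sum_{m\leq Y}\alpha(m)\psi(m)m^{it}\ll Y^{1-1/(2\log W)}.\]
\end{lemma}

\begin{proof}
For $\Lambda_\chi$ the integers that are not rough contribute $O(W\log Y)$, so Lemma~\ref{lem:zeros} applies directly. For $\mu$ we replace $\one_{\rm rough}$ by $\theta$ with $R=Y^{1/2}$, which is allowed by \eqref{Eq:sieve1}. The sum over the multiples of $k$ is, up to a factor of modulus at most one, a sum as in Lemma~\ref{lem:zeros} of length $Y/k$, with $\psi$ multiplied by the principal character modulo $k$. Finally $\sum_{k\leq R}(Y/k)^{1-10^{-7}}\ll Y^{1-10^{-8}}$.
\end{proof}

\begin{lemma}\label{lem:typeII}
Let $\alpha$ be as in Lemma~\ref{lem:cancel} and let $\beta(n)\ll\tau(n)^3\LL$. If $J$ is sufficiently large, then
\[\sideset{}{^\flat}\sum_{m,n>U}\alpha(m)\beta(n)w(mn)\ll x\LL^{-2}.\]
\end{lemma}

\begin{proof}
The terms with $\tau(n)>\LL^{20}$ contribute $\ll x\LL^{-18}\sum_{n\leq2x}\tau(n)^4/n\ll x\LL^{-2}$. The remaining coefficients are bounded by $\LL^{62}$. We split the sum into $O(\LL)$ dyadic boxes with $H_1H_2\asymp x$ and detect $mn\equiv u$ by characters $\psi_0$ modulo $M$. Write $\Psi(y)=\int\widetilde\Psi(v)y^{iv}\,dv$. Since $\widetilde\Psi$ decays rapidly, the range $|v|>\LL$ is negligible. For $|v|\leq\LL$ the coefficients $\alpha(m)\psi_0(m)m^{iv}$ on rough $m$ satisfy the assumption of Theorem~\ref{Th:marked}, because Lemma~\ref{lem:cancel} saves a factor $\exp(-\frac\delta2\LL^{0.76})$, independently of $J$. We apply that theorem with $A=3$.
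\end{proof}

For the linear sums we use a special case of the estimate of Harcos \cite[Theorem 1]{Ha}, which holds for holomorphic and Maass cusp forms of any level and nebentypus. If $\chi$ is cuspidal, $A_1,A_2,h$ are positive integers with $\gcd(A_1,A_2)=1$, and $X_1,X_2\geq1$, then for every $\kappa>0$
\begin{equation}\label{Eq:Harcos}
\sum_{A_1m_1-A_2m_2=h}\lambda_\chi(m_1)\overline{\lambda_\chi(m_2)}\,\Phi\Bigl(\frac{A_1m_1}{X_1}\Bigr)\Phi\Bigl(\frac{A_2m_2}{X_2}\Bigr)\ll(X_1+X_2)^{\frac9{10}+\kappa}.
\end{equation}
The constant depends only on $\chi$, $\Phi$ and $\kappa$. We reach such sums by splitting off one small prime factor of $d-1$ and applying Cauchy's inequality, a device familiar from the work of Daboussi and K\'atai \cite{Ka}. It removes the condition that $Q$ be prime.

\begin{lemma}\label{lem:typeI}
Let $\chi$ be cuspidal and $\gamma(e)\ll(\tau(e)\LL)^{O(1)}$. Then
\[\sum_{e\leq x^{4\delta}}\gamma(e)\sum_m\lambda_\chi(m)w_\Phi(em)\]
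is negligible.
\end{lemma}

\begin{proof}
Put $f(d)=\Phi(d/x)\sum_{em=d,\ e\leq x^{4\delta}}\gamma(e)\lambda_\chi(m)$. Then $\sum_d|f(d)|^2\ll x\LL^{O(1)}$. If $h$ is not divisible by the square of a prime of $\PP_1$, then
\[F(h)\WW(h)=\sum_{\substack{qn=h\\q\in\PP_1}}\beta(n),\qquad\beta(n)=\frac{F(n)}{2^{\omega_1(n)}V_1}\prod_{i=2}^J\frac{2^{1-\omega_i(n)}\omega_i(n)}{V_i}.\]
Both sides are bounded for all $h$, and only $O(x\exp(-\LL^{0.1}))$ integers $h\leq2x$ are excluded. By Cauchy's inequality we may therefore use the identity for every $h=d-1$, with a negligible error.

Split $\PP_1$ into $O(\LL)$ subsets, each lying in one residue class modulo $M$ and in one interval $[P,2P]$ with $\exp(\LL^{0.1})\leq P\leq W$. On a subset the condition $qn+1\equiv u$ depends only on $n$. As $\beta$ is bounded, the contribution $T$ of the subset satisfies
\[|T|^2\ll\frac xP\sum_{q_1,q_2}\sum_{n\in\Z}f(q_1n+1)\overline{f(q_2n+1)}.\]
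The terms with $q_1=q_2$ add up to $O(\LL\sum_d|f(d)|^2)\ll x\LL^{O(1)}$.

Now let $q_1<q_2$ and fix $e_1,e_2$. Since $q_1$ and $q_2$ are distinct primes, an integer $n$ with $e_1m_1=q_1n+1$ and $e_2m_2=q_2n+1$ exists if and only if
\[q_2e_1m_1-q_1e_2m_2=q_2-q_1.\]
If this equation is soluble, we divide it by $g=\gcd(q_2e_1,q_1e_2)$ and apply \eqref{Eq:Harcos} with $X_1=q_2x/g$ and $X_2=q_1x/g$. The sum over $m_1,m_2$ is $O(x^{0.91})$. The case $q_1>q_2$ is symmetric, so all terms with $q_1\neq q_2$ add up to at most $x^{0.91+8\delta+o(1)}\ll x$. Hence $T\ll x\LL^{O(1)}P^{-1/2}$, which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:count}]
Let $(\lambda^*,\mu^*,\Lambda^*)$ be either $(1,\mu,\Lambda)$ or $(\lambda_\chi,\mu_\chi,\Lambda_\chi)$. Higher prime powers are negligible, so we have to estimate $\sum^\flat\Lambda^*(d)w(d)$. On integers greater than $U$, Vaughan's identity reads
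\[\Lambda^*=\mu^*_{\leq U}*(\lambda^*\log)-\mu^*_{\leq U}*\Lambda^*_{\leq U}*\lambda^*+\mu^*_{>U}*\Lambda^*_{>U}*\lambda^*.\]
The last term contributes $O(x\LL^{-2})$ by Lemma~\ref{lem:typeII}. Here we take $\alpha=\mu$, $\beta=\Lambda_{>U}*1$ in the first case, and $\alpha=\Lambda_\chi$, $\beta=(\mu_\chi)_{>U}*\lambda_\chi$ in the second.

Put $c_1=\mu^*_{\leq U}$ and $c_2=\mu^*_{\leq U}\log+\mu^*_{\leq U}*\Lambda^*_{\leq U}$. The other two terms contribute
\begin{equation}\label{Eq:linear}
\sideset{}{^\flat}\sum_{\ell\leq U^2}\ \sideset{}{^\flat}\sum_m\lambda^*(m)\bigl(c_1(\ell)\log(\ell m)-c_2(\ell)\bigr)w(\ell m).
\end{equation}
Note that $w(d)\log d=\LL w_\Psi(d)+w_{\Psi\log}(d)$. We replace the roughness of $m$ by the weight $\theta(m)$ with $R=U$. Since $0\leq\theta-\one_{\rm rough}\leq\tau$, the error is negligible by \eqref{Eq:sieve1} and Cauchy's inequality.

In the cuspidal case we use the Hecke relation
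\[\lambda_\chi(km)=\sum_{g\mid(k,m)}\mu(g)\nu(g)\lambda_\chi(k/g)\lambda_\chi(m/g),\]
where $\nu$ is the nebentypus. It turns our sum into two sums of the form in Lemma~\ref{lem:typeI}, with $e=\ell kg\leq x^{4\delta}$. This proves the second assertion.

In the remaining case $c_1,c_2\ll\LL$, and we need the sums of $w_\Phi(d)$ over $\ell k\mid d$. Write $d=crQ+1$. The terms with $r>x^\delta$ are negligible in total, by \eqref{Eq:mass} and Cauchy's inequality. Let $r\leq x^\delta$, so that $x^{0.9}<Q\leq x$ holds automatically. There are no terms unless $\gcd(k,Mr)=1$, and then $d\equiv u\pmod M$ and $\ell k\mid d$ place $Q$ in one reduced class modulo $\ell kM/c$. This modulus is $O(x^{3\delta})$ and determines $\ell$ and $k$. The Bombieri--Vinogradov theorem and \eqref{Eq:sieve2} show that \eqref{Eq:linear} equals
\[Z\sideset{}{^\flat}\sum_{\ell\leq U^2}\frac1{\varphi(\ell)}\int\Psi(y)\bigl(c_1(\ell)\log(xy)-c_2(\ell)\bigr)\,dy\]
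up to a negligible error, where
\[Z=\frac x{c\,\varphi(M/c)\LL}\sum_{r\leq x^\delta}\frac{\WW(r)}r\prod_{\substack{p\leq W\\p\nmid Mr}}\Bigl(1-\frac1{p-1}\Bigr).\]
Put $V=\prod_{p\leq W}(1-1/p)$. Since $M$ is even, \eqref{Eq:mass} gives $Vx/\LL\ll Z\ll x$. For rough $\ell$ we may replace $\varphi(\ell)$ by $\ell$, with relative error $O(\LL/W)$.

The series $\sum^\flat\mu(\ell)\ell^{-s}=\zeta(s)^{-1}\prod_{p\leq W}(1-p^{-s})^{-1}$ has value $0$ and derivative $1/V$ at $s=1$. Estimating the tails by Lemma~\ref{lem:cancel}, we get for every $A$
\[\sideset{}{^\flat}\sum_{\ell\leq U}\frac{\mu(\ell)}\ell\ll\LL^{-A},\qquad-\sideset{}{^\flat}\sum_{\ell\leq U}\frac{\mu(\ell)\log\ell}\ell=\frac1V+O(\LL^{-A}).\]
Thus \eqref{Eq:linear} is $ZV^{-1}\int\Psi$ up to a negligible error, and the first assertion follows.
\end{proof}

\section{Application to ray classes}\label{Sec:ray}

Let $M$ be a positive multiple of $60D$, and let $G$ be the narrow ray class group of $K$ modulo $M$. The norm of ideals induces a homomorphism $n:G\to(\Z/M\Z)^*$. If the conductor of $K(\sqrt\gamma)/K$ has finite part dividing $M$, we write $\chi_\gamma$ for the corresponding quadratic or trivial character of $G$. This applies to every $\gamma\in\ord$ with $4\gamma\mid M$, and in particular to $\eps$.

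\begin{definition}
A prime ideal $\p$ of odd prime norm is \emph{good} if $\eps^2$ generates the group of squares in $(\ord/\p)^*$.
\end{definition}

If $\Nm\p=p$, this means that $\eps$ is not a $q$-th power modulo $\p$ for any prime $q$ dividing $(p-1)/2$. For $q=2$ this is the following condition on the class $h$ of $\p$:
\begin{equation}\label{Eq:two}
n(h)\equiv3\pmod4\qquad\text{or}\qquad\chi_\eps(h)=-1.
\end{equation}

\begin{proposition}\label{prop:good}
Let $h\in G$ satisfy $n(h)\not\equiv1\pmod\ell$ for all primes $\ell\geq5$ dividing $M$. If $n(h)\equiv2\pmod3$, put $S=\{h\}$. If $n(h)\equiv1\pmod3$, let $\xi$ be a real character of $G$ with $\xi(h)=1$ and put
\[S=\{h'\in G\::\:n(h')=n(h),\ \xi(h')=1\}.\]
Assume that every class in $S$ satisfies \eqref{Eq:two}. Then for all large $x$ there are $\gg x/\LL^2$ good prime ideals with class in $S$ and norm $p\in(x,2x)$ such that every prime factor of $p-1$ other than $2$ and $3$ exceeds $\exp(\LL^{0.1})$.
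\end{proposition}

\begin{proof}
Let $u$ be the norm of an integral ideal in $h$. A non-cuspidal character of $G$ has the form $\psi\circ\Nm$, and $\psi$ is unramified outside $M$ because $D\mid M$. Choose a power $M'$ of $M$ divisible by the conductors of all these $\psi$. We apply Theorem~\ref{Th:count} to the progression $u$ modulo $M'$, and put $\Sigma=\sum_pw(p)\log p$.

All primes $p$ in this progression split in $K$, so $\lambda_\chi(p)=\sum_{\p\mid p}\chi(\p)$ for characters $\chi$ of $G$. If $\chi$ is not cuspidal, then $\lambda_\chi(p)=2\chi(h)$. The number $c$ has no prime factor other than $2$ and $3$.

Suppose first that $u\equiv2\pmod3$. By orthogonality and Theorem~\ref{Th:count},
\[\sum_pw(p)\log p\cdot\#\{\p\mid p\::\:\p\in h\}\geq\frac{2\Sigma}{|G|}-O(x\LL^{-2})\gg\frac x\LL.\]

Now suppose that $u\equiv1\pmod3$. The roots of $P(X)=X^3-3(\Nm\eps)X-\mathrm{Tr}\,\eps$ are the numbers $\vartheta+(\Nm\eps)/\vartheta$ with $\vartheta^3=\eps$. If one were rational, $\vartheta$ would be quadratic and hence lie in $K$, which is impossible. The discriminant of $P$ is $-3D$ times a square. So its splitting field has group $S_3$ and defines a cuspidal cubic character $\rho$ of $\Q(\sqrt{-3D})$. Our primes $p$ split in this quadratic field. Therefore $\lambda_\rho(p)=2$ if $P$ splits modulo $p$, and $\lambda_\rho(p)=-1$ otherwise. If $\eps$ is a cube modulo some $\p\mid p$, then $P$ splits modulo $p$. Hence the number of $\p\mid p$ with $\xi(\p)=1$ modulo which $\eps$ is not a cube is at least
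\[1+\frac{\lambda_\xi(p)}2-2\cdot\frac{1+\lambda_\rho(p)}3.\]
Either $\xi$ is cuspidal or $\lambda_\xi(p)=2$. In both cases the sum of this expression against $w(p)\log p$ is at least $\Sigma/3-O(x\LL^{-2})\gg x/\LL$.

As $w$ is bounded, we have found $\gg x/\LL^2$ prime ideals with class in $S$ whose norm $p$ satisfies \eqref{Eq:shape}, and for which neither $q=2$ nor $q=3$ violates goodness. We discard the ideals for which a prime $q\mid rQ$ does, following Hooley \cite{Ho} and \cite[Section 2]{OA1}. By Lemma~\ref{lem:zeros}(ii) the primes $q\in\PP$ account for
\[O\bigl(x\exp(-\LL^{0.1})+Wx^{1-10^{-6}}\bigr)\]
ideals. If $\eps$ is a $Q$-th power modulo $\p$, then $p$ divides $\prod_{j\leq2x^{0.1}}|\Nm(\eps^j-1)|$. This positive integer has logarithm $O(x^{0.2})$. Both losses are $o(x/\LL^2)$.
\end{proof}

\section{Three small primes}\label{Sec:small}

Let $a,b$ be as in Theorem~\ref{Th:main} and take $M=60D|\Nm b|$. Choose $a_0\equiv a\pmod b$ coprime to $M$. Adding an element of $M\ord$, we can prescribe the sign of $\Nm a_0$ without changing it modulo $4$. We may thus assume that the class $g\in G$ of $a_0\ord$ satisfies
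\[n(g)\equiv3\pmod4,\qquad\text{that is,}\qquad\chi_{-1}(g)=-1.\]
Call $\beta\in\{\pm b,\pm\eps b\}$ \emph{admissible} if $\chi_\beta(g)=1$. There are exactly two admissible elements, and one is $\pm\eps$ times the other.

We shall write $g$ as a product of classes to which Proposition~\ref{prop:good} applies. Composite remainders are also used in \cite{Vs,MRS}. In our situation only the primes $2$, $3$ and $5$ require care.

\begin{lemma}\label{lem:factor}
There are an admissible $\beta$ and a factorization $g=h_1\cdots h_k$ with $k\geq2$ and $\chi_\beta(h_i)=1$ for all $i$, such that:
\begin{enumerate}
\item[(a)] $n(h_i)\not\equiv1\pmod\ell$ for all $i$ and all primes $\ell\geq5$ dividing $M$;
\item[(b)] $n(h_i)\equiv2\pmod3$ for $i\geq2$;
\item[(c)] $n(h_i)\equiv1\pmod4$ for at most one $i$, and not for $i=k$;
\item[(d)] every $h_i$ satisfies \eqref{Eq:two}, and so does every $h\in G$ with $\chi_\beta(h)=1$ and $n(h)\equiv n(h_1)\pmod{60}$.
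\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to obtain (a) for $\ell=5$. To see this, let $\ell\geq7$ divide $M$. We may multiply each $h_i$ by the class of $z_i^2\ord$, where the integers $z_i$ are $1$ modulo the prime-to-$\ell$ part of $M$ and $z_1\cdots z_k\equiv1\pmod M$. This changes no real character and multiplies $n(h_i)$ by $z_i^4$. There are at least three nonzero fourth powers modulo $\ell$. For $i\leq k-2$ we have to avoid one value of $z_i^4$, and then two values of $z_{k-1}^4$. So (a) can be arranged at each such $\ell$ in turn.

For an admissible $\beta$ consider the following statements about the kernel of $\chi_\beta$.
\begin{enumerate}
\item[(T)] It contains $t$ with $n(t)\equiv11\pmod{12}$ and $n(t)\not\equiv1\pmod5$.
\item[(T$'$)] It contains $t$ with $n(t)\equiv11\pmod{12}$ and $n(t)\equiv\pm2\pmod5$.
\item[(S)] It contains $s$ with $n(s)\equiv5\pmod{12}$, $n(s)\not\equiv1\pmod5$ and $\chi_\eps(s)=-1$.
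\end{enumerate}
Since $(\Z/60\Z)^*$ has exponent $4$, each of the following rows gives a suitable factorization.
\begin{equation}\label{Eq:table}
\begin{array}{c|c|l}
n(g)\bmod5&\text{assumption}&(h_1,\dots,h_k)\\\hline
\neq1&\text{(T)}&(gt^{-4},t,t,t,t)\\
1&\text{(T$'$)}&(gt^{-2},t,t)\\
1&\text{(T) and (S)}&(gs^{-1}t^{-4},s,t,t,t,t)
\end{array}
\end{equation}

In the rest of the proof elements of $K^*$ are taken modulo squares, and $\langle\cdots\rangle$ is the subgroup they generate. By Kummer theory and class field theory, every homomorphism $\langle-1,3,5,\eps,b\rangle\to\{\pm1\}$ has the form $\gamma\mapsto\chi_\gamma(h)$ with $h\in G$. Moreover $n(h)\equiv11\pmod{12}$ means $(\chi_{-1},\chi_3)(h)=(-1,1)$, and $n(h)\equiv5\pmod{12}$ means $(\chi_{-1},\chi_3)(h)=(1,-1)$.

\emph{The case $K\neq\Q(\sqrt5)$.} As $[K(\zeta_5):K]=4$, some $z\in G$ has $n(z)\equiv2\pmod5$. Multiplication by $z^2$ changes the sign of $n$ modulo $5$ and changes no real character. So the condition $n\not\equiv1\pmod5$ can always be met. Hence (T) holds if $-1\notin\langle\beta,3\rangle$, (T$'$) holds if $-1,5\notin\langle\beta,3\rangle$, and (S) holds if $3,\eps\notin\langle\beta,-1\rangle$.

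If an admissible element is a square, we take it as $\beta$. Otherwise neither admissible element equals $\pm\eps$, and we choose $\beta\neq-3$. In this second situation, if $K$ is $\Q(\sqrt3)$ or $\Q(\sqrt{15})$, we even choose $\beta\notin\langle-1,3,5\rangle$. This is possible because $2\eps=(1+\sqrt3)^2$ and $6\eps=(3+\sqrt{15})^2$ respectively, so that $\eps\notin\langle-1,3,5\rangle$.

Admissibility excludes $\beta=-1$. In every case we now have $-1\notin\langle\beta,3\rangle$ and $\eps\notin\langle\beta,-1\rangle$. If $3\notin\langle\beta,-1\rangle$, then (T) and (S) hold. Otherwise either $K=\Q(\sqrt3)$, or $\beta=3$ and $K\neq\Q(\sqrt{15})$. In both cases our choice gives $5\notin\langle\beta,3\rangle$, so (T$'$) holds. Thus \eqref{Eq:table} applies.

\emph{The case $K=\Q(\sqrt5)$.} Write $\Q(\zeta_5)=K(\sqrt\eta)$ with $\eta$ totally negative. Then $n(h)\not\equiv1\pmod5$ means $\chi_\eta(h)=-1$, and the remark on homomorphisms remains valid with $\eta$ adjoined. The group $\Gamma=\langle-1,3,\eta\rangle$ has order $[\Q(\zeta_{60}):K]=8$. It does not contain $\eps$, since $\Nm\eps=-1$. Define homomorphisms $\sigma_T$ on $\Gamma$ and $\sigma_S$ on $\langle\Gamma,\eps\rangle$ by
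\[\sigma_T:(-1,3,\eta)\mapsto(-1,1,-1),\qquad\sigma_S:(-1,3,\eta,\eps)\mapsto(1,-1,-1,-1).\]
Then (T) holds if $\beta\notin\Gamma$ or $\sigma_T(\beta)=1$, and (S) holds if $\beta\notin\langle\Gamma,\eps\rangle$ or $\sigma_S(\beta)=1$.

If $b\notin\langle\Gamma,\eps\rangle$ we are done. Otherwise the admissible elements are some $\gamma\in\Gamma$ and $\gamma'=\pm\eps\gamma$, and (T) holds for $\gamma'$. If $n(g)\not\equiv1\pmod5$ or $\sigma_S(\gamma)=-1$, then \eqref{Eq:table} applies with $\beta=\gamma'$. So let $n(g)\equiv1\pmod5$ and $\sigma_S(\gamma)=1$. As $\gamma\neq-1$, we have $\gamma\in\{1,-3\eta,3\eta\}$. For the first two values $\beta=\gamma$ satisfies (T) and (S).

Finally let $\gamma=3\eta$. Admissibility gives $\chi_3(g)=1$, so $n(g)\equiv11\pmod{60}$. We take $\beta=\gamma'$ and $(h_1,h_2)=(gt^{-1},t)$ with $t$ from (T). Then $n(t)\equiv-1$ and $n(h_1)\equiv49\pmod{60}$. Every $h$ with $n(h)\equiv49\pmod{60}$ has $\chi_{-1}(h)=1$ and $\chi_\gamma(h)=-1$. So $\chi_\beta(h)=1$ forces $\chi_\eps(h)=-1$, which gives (d).
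\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
Take $\beta$ and $h_1,\dots,h_k$ from Lemma~\ref{lem:factor}. Proposition~\ref{prop:good} with $h=h_1$ and $\xi=\chi_\beta$ gives a good prime $\p_1$ whose class $h_1'$ satisfies $n(h_1')=n(h_1)$ and $\chi_\beta(h_1')=1$. We replace $h_1$ by $h_1'$ and $h_k$ by $h_kh_1/h_1'$. This preserves the product and the values of $n$ and $\chi_\beta$, and $h_k$ still satisfies \eqref{Eq:two} by (c).

By (b), Proposition~\ref{prop:good} now gives good primes $\p_i\in h_i$ for $i=2,\dots,k$. At each step we take $x$ so large that $\exp(\LL^{0.1})$ exceeds the norms already chosen. Together with (b) and (c), this makes the numbers $(\Nm\p_i-1)/2$ pairwise coprime.

The ideal $\p_1\cdots\p_k$ lies in the ray class of $a_0\ord$. It therefore has a generator $r_1\equiv a_0\pmod M$, and in particular $r_1\equiv a\pmod b$. Since $\beta$ is a nonzero square modulo the good prime $\p_i$, the congruence $\beta\equiv\eps^{2m}\pmod{\p_i}$ holds for all $m$ in one residue class modulo $(\Nm\p_i-1)/2$. By the Chinese remainder theorem one $m$ works for all $i$. Then $\beta\equiv\eps^{2m}\pmod{r_1}$, so $b$ is congruent modulo $r_1$ to the unit $r_2=\eps^{2m}b/\beta$.
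\end{proof}

\begin{remark}
The number three in Theorem~\ref{Th:cons}(i) is best possible in every field. If $a,b$ are coprime and $a/b$ has a shorter expansion, then $a$ is congruent to a unit modulo $b$. For $b=\eps^j-1$ the units occupy at most $2j$ classes, while $|(\ord/b\ord)^*|$ grows exponentially with $j$.
\end{remark}

\section{A covering of the plane}\label{Sec:cover}

It remains to prove Theorem~\ref{Th:cons}(iii). Suppose that $K$ has class number one. Points of $\ord$ lie in regions \eqref{Eq:regions} with $q_2=1$. Any other point $y=a/b$ of $K$ is covered by Theorem~\ref{Th:main}, because $q_2(y-q_1)-1=-r_2/b$. As $\R^2/\ord$ is compact, the following proposition finishes the proof.

\begin{proposition}
For every real quadratic field $K$, each $y\in\R^2\setminus K$ lies in one of the regions \eqref{Eq:regions}.
\end{proposition}

\begin{proof}
We multiply in $\R^2$ coordinatewise and write $|\cdot|$ for the maximum norm. Assume that $y$ lies in no region, and put
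\[\mathcal B=\{z\in\R^2\::\:|\Nm(z-\alpha)|\geq1\text{ for all }\alpha\in\ord\}.\]
We estimate $A(X)=\#\{\pi\in\ord:|\pi|\leq X,\ \pi y\in\mathcal B\}$ in two ways.

Let $M=60D$, and let $h$ be the class of an element of negative norm that is $1$ modulo $M$. Then $n(h)=-1$. By Proposition~\ref{prop:good} there are $\gg X^2/(\log X)^2$ good principal primes of norm $3$ modulo $4$ having a generator $\pi$ with $|\pi|\leq X$. For these, $\ord^*$ maps onto $(\ord/\pi\ord)^*$. Suppose that $|\Nm(\pi y-\alpha)|<1$ for some $\alpha\in\ord$. If $\pi\mid\alpha$, then $y$ lies in a region with $q_2=1$. Otherwise $\alpha=v+\pi q_1$ with a unit $v$, and $y$ lies in the region with $q_2=\pi/v$. Hence $\pi y\in\mathcal B$, and
\begin{equation}\label{Eq:lower}
A(X)\gg X^2/(\log X)^2\qquad\text{for all large }X.
\end{equation}

Next we show that $\mathcal B$ is thin. The first coordinate axis is dense in $\R^2/\ord$, so there is $R\geq1$ such that every horizontal segment of length $R$ meets $\ord+[-\frac12,\frac12]^2$. Given a square of side $\Delta\leq1$ with sides parallel to the axes, let $j$ be minimal with $\eps^j\Delta\geq2R$. The middle half of its horizontal midline contains a point $z$ with $\eps^jz\in\ord+[-\frac12,\frac12]^2$. Since $\eps\mathcal B=\mathcal B$, no point of $\mathcal B$ is closer to $z$ than $\eps^{-j}/2$, and this distance is $\gg\Delta$. Thus there is an integer $m$ such that, when any such square is cut into $m^2$ equal squares, one of them misses $\mathcal B$. By iteration, $\mathcal B/\ord$ is covered by $O(\Delta^{\kappa-2})$ squares of side $\Delta$, for some $\kappa>0$.

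Let $\ord^\vee$ be the inverse different. We claim that for arbitrarily large $X$ there are no $\nu,\nu'\in\ord^\vee$ with
\begin{equation}\label{Eq:approx}
0<|\nu|\leq X^{1/3},\qquad|\nu y-\nu'|\leq X^{-1}.
\end{equation}
Otherwise take a solution $(\nu_j,\nu_j')$ for each large $X=2^j$. The elements $\nu_{j+1}\nu_j'-\nu_j\nu_{j+1}'$ lie in a fixed lattice and tend to zero, so $\nu_j'/\nu_j$ is eventually a constant $y_0\in K$. Both coordinates of $\nu_j$ have modulus $\gg2^{-j/3}$, because $|\Nm\nu_j|\gg1$. Therefore $|y-y_0|\ll2^{-2j/3}$, which contradicts $y\notin K$.

Take such an $X$ and put $\Delta=X^{-1/3}$. Fix a Schwartz function $f\geq0$ on $\R^2$ with $f\geq1$ on $[-1,1]^2$ and with Fourier transform supported in $[-1,1]^2$. For every $z\in\R^2$, Poisson summation gives
\[\sum_{\pi,\alpha\in\ord}f\Bigl(\frac\pi X\Bigr)f\Bigl(\frac{\pi y-\alpha-z}\Delta\Bigr)\ll X^2\Delta^2,\]
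since a nonzero frequency would give a solution of \eqref{Eq:approx}. Summing over the centres $z$ of the squares that cover $\mathcal B/\ord$, we obtain $A(X)\ll X^{2-\kappa/3}$. This contradicts \eqref{Eq:lower}.
\end{proof}

\begin{remark}
Our method is confined to quadratic fields by Lemma~\ref{lem:typeI}. For a field of larger degree it would require a power saving in shifted convolution sums of $L$-functions of that degree, which we do not have.
\end{remark}

\end{document}
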